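\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!\!}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Top eigenvalues and flux in a non-confining potential]{Top eigenvalues and flux fluctuations of random matrices in a non-confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the real, complex or quaternion Hermitian matrix diffusion in the cubic potential $x^3/3-ax$, whose eigenvalues escape to $-\infty$ and return from $+\infty$. Allez and Dumaz found that below a critical value $a^*$ its steady state carries a macroscopic flux and has a heavy-tailed spectral density. They asked for the statistics of the top eigenvalues and for the fluctuations of the flux. We answer both questions. For $a<a^*$, the extreme eigenvalues converge after rescaling to the reciprocals of the points of the $\mathrm{Sine}_\beta$ process. The flux is of order $N$, but its variance per unit time has a finite limit as the dimension $N$ grows, and we compute this limit. For every real $a$, the flux satisfies a large deviation principle at speed $N^2t$, with a rate function obtained by inverting an elliptic integral.
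\end{abstract}

\section{Introduction}

A Hermitian matrix diffusing in a confining potential relaxes to an invariant ensemble, and much of random matrix theory is devoted to the fluctuations of such equilibrium ensembles \cite{agz,forrester}. Far less is known when the eigenvalues are driven out of equilibrium.

Allez and Dumaz \cite{ad} introduced a basic example. The matrix diffuses in the potential $V_a(x)=x^3/3-ax$, and each eigenvalue that explodes to $-\infty$ is restarted from $+\infty$, as in Halperin's scalar model \cite{halperin}. When $a$ is below a critical value $a^*$, about $Nj_a$ eigenvalues cross the system per unit time, and the limiting density has tails $j_a/x^2$. Two problems on this regime are posed at the end of \cite{ad}. The first is to find the law of the top eigenvalues, and to decide whether it is that of heavy-tailed Wigner matrices. The second is to find the order, the shape and the large deviations of the fluctuations of the flux.

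The model has since been studied through its link with the $N$-channel Schr\"odinger operator with white noise potential, whose levels are counted by the explosions \cite{fldo}. In the complex case, Fyodorov and Le Doussal \cite{fld} mapped it to free fermions. They obtained the mean flux, its Painlev\'e~I crossover at $a^*$, and a determinantal expression for the generating function of the number of explosions. Fyodorov \cite{fyodorov} found the stationary law in the three symmetry classes, and Grabsch \cite{grabsch} found the Lyapunov spectrum in the complex case. These are exact computations in the style of theoretical physics. To our knowledge, the two large $N$ problems of \cite{ad} have remained open.

In this paper we solve both, in the three symmetry classes. We show in Section \ref{s-top} that the numbers $Nj_a/\lambda_i$ converge to the $\mathrm{Sine}_\beta$ process. The extreme eigenvalues therefore repel each other, unlike those of heavy-tailed Wigner matrices, and the law of the largest one is given by a \emph{bulk} gap probability. Section \ref{s-flux} concerns the flux. Its fluctuations are Gaussian, with a variance per unit time that stays bounded as $N\to\infty$ and has an explicit limit. Its large deviations are governed by the family of quartic polynomials that appears in \cite{ad}. There one member of the family is selected by requiring a double root. We find that the other members describe the atypical values of the flux.

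The results on the top eigenvalues and on the variance start from Fyodorov's formula, of which we give a proof in Section \ref{s-ensemble}. It expresses the stationary matrix as a Gaussian matrix whose variances are set by an auxiliary gas on $\R_+$. A monotonicity argument compares this gas with another one, which generates the circular ensemble exactly. The large deviations do not use the formula. They follow from an $L^2$ estimate based on Voiculescu's free Fisher information \cite{voiculescu}, matched by an explicit change of drift. Section \ref{s-conclusion} lists the questions that we leave open, and the proofs of the three theorems follow it.

\section{Hermitian matrix process and its explosions}\label{s-process}

Let $\mathbb F$ be the field of real numbers, complex numbers or quaternions, and let $\beta\in\{1,2,4\}$ be its real dimension. Let $\HN$ be the space of $N\times N$ Hermitian matrices over $\mathbb F$, with the Euclidean norm $\|X\|^2=\Tr X^2$. Throughout, $\Tr$ is the real part of the trace, and a quaternion matrix has $N$ eigenvalues. For a standard Brownian motion $B$ in $\HN$, the process of \cite{ad} solves
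\begin{equation}\label{langevin}
dH=(a-H^2)\,dt+N^{-1/2}dB .
\end{equation}
Its generator is $L=\frac1{2N}\Delta+(a-H^2)\cdot\nabla$. We write $\lambda_1\ge\dots\ge\lambda_N$ for the eigenvalues of $H$, $\mu_H$ for their empirical measure, and $G_N(z)=\frac1N\Tr(H-z)^{-1}$ for $z$ in the upper half plane $\C_+$. If an equivariant vector field $X$ is diagonal in the eigenbasis of $H$, with entries $X_i(\lambda)$, then
\begin{equation}\label{div}
\dv X=\sum_i\partial_iX_i+\beta\sum_{i<k}\frac{X_i-X_k}{\lambda_i-\lambda_k}.
\end{equation}

The restarting rule amounts to setting $H=\Phi\Psi^{-1}$, where $\Psi^*\Phi$ is Hermitian and
\begin{equation}\label{linear}
d\Psi=\Phi\,dt,\qquad d\Phi=(a\,dt+N^{-1/2}dB)\Psi .
\end{equation}
Thus $H$ is a diffusion with smooth coefficients on the Lagrangian Grassmannian $\Lambda$. This compact manifold contains $\HN$ as an open set of full measure. The Cayley transform identifies it with the symmetric, arbitrary or self-dual unitary matrices, so that the eigenvalues live on the circle $\bar\R=\R\cup\{\infty\}$. Constant vector fields on $\HN$ extend smoothly to $\Lambda$. If $\phi$ is analytic on $\bar\R$, then $\phi(H)$ is a smooth function and $(1+H^2)\phi(H)$ is a smooth vector field on $\Lambda$. The measure
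\begin{equation}\label{haar}
\det(1+H^2)^{-d}\,dH,\qquad d=1+\beta(N-1)/2,
\end{equation}
is smooth and positive on $\Lambda$. Once normalized, it gives the eigenvalues $\tan(\omega_i/2)$, where the angles $\omega_i$ form the \emph{circular ensemble}, of density proportional to $\prod_{i<k}|e^{i\omega_i}-e^{i\omega_k}|^\beta$.

Let $\cN_t$ be the number of explosions in $(0,t)$, that is $\sum_{0<s<t}\dim\ker\Psi_s$. We use classical oscillation theory \cite{reid}, \cite[Section 5]{bv}. It applies path by path, since $(\Psi,\Phi-N^{-1/2}B\Psi)$ solves a linear Hamiltonian system with continuous coefficients. The explosion times are isolated, and eigenvalues always cross $\infty$ by leaving at $-\infty$ and entering at $+\infty$. For $H_0\in\HN$, the number $\cN_t$ is the negative index of the form
\begin{equation}\label{form}
\xi(0)^*H_0\,\xi(0)+\int_0^t\Big(|\xi'|^2+a|\xi|^2-2N^{-1/2}\Re\,\xi^*B\xi'\Big)ds
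\end{equation}
on the functions $\xi\in H^1([0,t];\mathbb F^N)$ with $\xi(t)=0$. In other words, $\cN_t$ counts the levels below $-a$ of the operator $-\partial_s^2+N^{-1/2}B'(s)$ on $[0,t]$.

The direction of the crossings has the following consequence. Suppose that $(1+x^2)\varphi'(x)$ is analytic on $\bar\R$. Then
\begin{equation}\label{lift}
\Tr\varphi(H_t)+\big(\varphi(-\infty)-\varphi(+\infty)\big)\cN_t
\end{equation}
is a continuous semimartingale. Its differential is given by It\^o's formula for $\Tr\varphi(H)$, with coefficients that are smooth on $\Lambda$.

\begin{lemma}\label{l-basic}
{\rm(i)} The process has a unique stationary law. It converges to it in total variation exponentially fast, uniformly in the starting point.

{\rm(ii)} Two processes started from $H,H'\in\HN$ and driven by the same noise satisfy $|\cN_t-\cN_t'|\le N$. Moreover $|\E_H\cN_t-\E_{H'}\cN_t|\le N\,d_K(\mu_H,\mu_{H'})$, where $d_K$ is the Kolmogorov distance.
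\end{lemma}

\begin{proof}
(i) From any $x\in\Lambda$, the process is almost surely in $\HN$ at almost every time. Killed at its next explosion, it is an elliptic diffusion with a positive continuous transition density. Hence $\P_x(\|H_1\|<1)>0$. This probability is lower semicontinuous in $x$, so it is bounded below. Therefore $\P_x(H_2\in\cdot)$ dominates a fixed multiple of Lebesgue measure on the unit ball, which is Doeblin's condition.

(ii) The two forms \eqref{form} agree on the subspace $\{\xi(0)=0\}$, which has codimension $N$. This gives the first bound. For the second, let the distance be $k/N$, so that $\lambda_{i+k}\le\lambda_i'$. The law of $\cN_t$ depends only on the initial spectrum, so we may take $H=\diag(\lambda_{k+1},\dots,\lambda_N,\lambda_1,\dots,\lambda_k)$ and $H'=\diag(\lambda')$. The first form is then below the second on a subspace of codimension $k$, whence $\cN_t'\le\cN_t+k$. Take expectations, and exchange the roles of $H$ and $H'$.
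\end{proof}

We finally recall the macroscopic quantities of \cite[Section 5]{ad}. Put
\[
P_J(z)=(z^2-a)^2-\beta(z-J),\qquad a^*=\tfrac34\beta^{2/3}.
\]
For $a<a^*$, the derivative $4z^3-4az-\beta$ has a real root $\kappa>0$ and two complex roots $\zeta_a,\bar\zeta_a$, where $\zeta_a=-\kappa/2+i\nu$ and $\nu>0$. Define $J_a$ by $P_{J_a}(\zeta_a)=0$. Comparing coefficients gives
\begin{equation}\label{constants}
4a=3\kappa^2-4\nu^2,\qquad \kappa(\kappa^2+4\nu^2)=\beta,\qquad
j_a:=\frac{\Im J_a}{\pi}=\frac{4\kappa\nu^3}{\beta\pi}.
\end{equation}

\section{Invariant ensemble of the stationary state}\label{s-ensemble}

Given a potential $v$ on $\R_+$, let $\Q_v$ be the law on $0<y_1<\dots<y_N$ with density proportional to
\begin{equation}\label{gas}
\prod_{i<k}\frac{(y_k-y_i)^\beta}{(y_i+y_k)^{\beta/2}}\ \prod_iy_i^{-1/2}e^{-2Nv(y_i)} .
\end{equation}
Let $\Gamma$ be an independent standard Gaussian vector of $\HN$, and set
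\[
W(y)_{ik}=\frac{\Gamma_{ik}}{\sqrt{2N(y_i+y_k)}} .
\]

\begin{proposition}\label{p-law}
{\rm(i)} Let $v(y)=y^3/12-ay$ and $y\sim\Q_v$. The stationary law is absolutely continuous, and its eigenvalues are distributed as those of $\frac12\diag(y)+W(y)$.

{\rm(ii)} Let $v(y)=\ell^2y$ with $\ell>0$, and $y\sim\Q_v$. The eigenvalues of $W(y)$ are distributed as $\ell\tan(\omega_i/2)$, where $\omega$ is the circular ensemble.
\end{proposition}

Part (i) is due to Fyodorov \cite{fyodorov}, who derives it from complex energies and states that the passage to real energy is heuristic for $\beta=1,4$. We therefore prove it, by lifting \eqref{langevin} to a Langevin equation with inertia. For $\beta=2$, the gas in part (ii) is the Bures ensemble, whose relation to Cauchy matrices appears in \cite{kumar}.

\begin{proof}
Let $\mathcal M$ be the set of pairs $(Q,R)$ of $N\times N$ matrices over $\mathbb F$ such that $\binom QR$ has rank $N$ and $Q^*R-R^*Q=0$. The constraint is a submersion at such pairs, so $\mathcal M$ is a manifold carrying the smooth measure $\delta(Q^*R-R^*Q)\,dQ\,dR$. Write $S=Q^*Q$. Given a solution of \eqref{linear}, put
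\[
Q=\Psi C,\qquad R=\Phi C-\tfrac12QS,\qquad\text{where } C'=-\tfrac12CS,\quad C_0=1 .
\]
Then $CC^*=(1+\int_0^t\Psi^*\Psi)^{-1}$, so $(Q,R)$ stays in $\mathcal M$ for all time. It solves
\[
dQ=R\,dt,\qquad dR=-Qv'(S)\,dt-(RQ^*+QR^*)Q\,dt+N^{-1/2}dB\,Q .
\]

Let $\mathcal E=\frac12\Tr(R^*R+v(S))$, and let $\mathcal X$ be its Hamiltonian vector field. For an orthonormal basis $(X_\alpha)$ of $\HN$, let $D_\alpha$ be the derivative in $R$ along $X_\alpha Q$. The generator of $(Q,R)$ is
\[
\mathcal X+\frac1{2N}\sum_\alpha\big(D_\alpha^2-4N(D_\alpha\mathcal E)D_\alpha\big).
\]
The fields $\mathcal X$ and $D_\alpha$ are divergence free and conserve $Q^*R-R^*Q$, and $\mathcal X\mathcal E=0$. Hence the generator applied to a function in $C_c^\infty(\mathcal M)$ has integral zero against
\[
e^{-4N\mathcal E}\,\delta(Q^*R-R^*Q)\,dQ\,dR .
\]
We check next that this measure is finite. It is then invariant, by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{ek} and uniqueness for the martingale problem.

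Outside a null set, $Q$ is invertible. Put $Y=QQ^*$ and $R=(W+A)Q$, with $W$ Hermitian and $A$ anti-Hermitian. Up to constants, and after integrating out the unitary factor of $Q$,
\begin{gather*}
dQ=\det Y^{\beta/2-1}dY,\qquad dR=\det Y^{\beta N/2}\,dW\,dA,\\
\delta(2Q^*AQ)=\det Y^{1-\beta(N+1)/2}\,\delta(A).
\end{gather*}
The powers of $\det Y$ cancel. So $(Y,W)$ has the integrable density
\begin{equation}\label{joint}
\exp\big(-2N\Tr[YW^2+v(Y)]\big),\qquad Y>0,
\end{equation}
and $H=\Phi\Psi^{-1}=W+Y/2$. In the eigenbasis of $Y$, the matrix $W$ is distributed as $W(y)$, and integrating it out gives \eqref{gas}. This proves (i).

For (ii), take $v(y)=\ell^2y$ in \eqref{joint} and integrate out $Y$ instead. The result is proportional to $\det(\ell^2+W^2)^{-d}$, a dilation of \eqref{haar}.
\end{proof}

\section{Top eigenvalues in the subcritical regime}\label{s-top}

We normalize the process $\mathrm{Sine}_\beta$ to have unit intensity. It is the limit of the points $N\omega_i/2\pi$ of the circular ensemble \cite{forrester}. Let $E_\beta(s)$ be the probability that it has no point in $(0,s)$.

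\begin{theorem}\label{t-top}
Let $a<a^*$, and let the process be stationary. As $N\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] The eigenvalues can be coupled with a circular ensemble $\pi>\omega_1>\dots>\omega_N>-\pi$ so that, in probability,
\[
\frac1{N^2}\sum_{i=1}^N\big(\lambda_i-\pi j_a\tan(\omega_i/2)\big)^2\longrightarrow0 .
\]
\item[(ii)] The point process $\{Nj_a/\lambda_i\}$ converges in law to $\mathrm{Sine}_\beta$. In particular, for all $x>0$,
\[
\P(\lambda_1\le Nj_a\,x)\longrightarrow E_\beta(1/x).
\]
\item[(iii)] If $\tau_1\le\tau_2\le\cdots$ are the explosion times, then $\{Nj_a\tau_k\}$ converges in law to the restriction of $\mathrm{Sine}_\beta$ to $(0,\infty)$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{proof-top}. The extreme eigenvalues of heavy-tailed Wigner matrices are asymptotically Poisson \cite{soshnikov,abp}, and the largest one has a Fr\'echet law. With tails $x^{-2}$, that law would be $e^{-1/x}$. The limit $E_\beta(1/x)$ has the same upper tail but a different lower tail, since $\log E_\beta(s)\sim-\beta\pi^2s^2/16$ as $s\to\infty$ \cite{forrester}. Note also that the largest and the smallest eigenvalues are dependent in the limit: they come from the two points of $\mathrm{Sine}_\beta$ adjacent to the origin.

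\section{Fluctuations of the flux of charges}\label{s-flux}

In both theorems of this section, $t$ tends to infinity before $N$. They therefore describe the true long time behaviour of a large finite system.

\subsection{Central regime}
For $a<a^*$, set
\[
\gamma_a=\sqrt{6\zeta_a^2-2a}=\sqrt{-4\nu^2-6i\kappa\nu},\qquad \Re\gamma_a>0 .
\]

\begin{theorem}\label{t-clt}
Let $a<a^*$, let the process be stationary, and put $j_N=\E\cN_1$. As $t\to\infty$, the ratio $\mathrm{Var}(\cN_t)/t$ has a limit $\sigma_N^2$, and $(\cN_t-j_Nt)/\sqrt t$ converges in law to a centered Gaussian variable of variance $\sigma_N^2$. As $N\to\infty$,
\begin{align}
j_N&=Nj_a-\frac{2-\beta}{2\pi\beta}\,\Im(\gamma_a+2\zeta_a)+O(1/N),\label{mean}\\
\sigma_N^2&\longrightarrow\sigma_a^2:=\frac{\Re\gamma_a}{\beta\pi^2}
=\frac1{\beta\pi^2}\Big(\nu\sqrt{4\nu^2+9\kappa^2}-2\nu^2\Big)^{1/2}.\label{variance}
\end{align}
\end{theorem}

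The proof is given in Section \ref{proof-clt}. The central limit theorem at fixed $N$ is routine, and the main point is \eqref{variance}. For independent particles, the variance of the flux would be proportional to its mean. Here their ratio is of order $1/N$. As $a\uparrow a^*$, the flux $j_a$ vanishes like $(a^*-a)^{3/2}$, whereas $\sigma_a^2$ vanishes only like $(a^*-a)^{1/4}$.

\subsection{Large deviations}
Let now $a$ be any real number. For $J\in\C_+$, the polynomial $P_J$ maps $\R$ into $\C_+$. Using the principal square root, define
\[
\rho_J(x)=\frac2{\beta\pi}\Im\sqrt{P_J(x)},\qquad
\Omega(J)=\pv\int_\R\big(\sqrt{P_J(x)}-x^2+a\big)dx .
\]
The principal value is taken at infinity, where
\begin{equation}\label{expansion}
\sqrt{P_J(x)}=x^2-a-\frac\beta{2x}+\frac{\beta J}{2x^2}+\cdots
\end{equation}
is a convergent Laurent series.

Fix $j>0$ and $\Im J=\pi j$. The mass of $\rho_J$ decreases strictly from $\infty$ to $0$ as $\Re J$ runs over $\R$. So there is a unique $J=J(j)$ for which $\rho_J$ is a probability density. Equivalently, $J(j)$ and a real number $\theta(j)$ are determined by
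\begin{equation}\label{period}
\Im J=\pi j,\qquad \Omega(J)=\theta(j)+\frac{i\beta\pi}2 .
\end{equation}
With this value of $J$, set
\begin{equation}\label{rate}
I(j)=j\,\theta(j)-\frac\beta2\Re J-\frac{\beta^2\pi^2}{12}\int_\R\rho_J^3\,dx .
\end{equation}

\begin{theorem}\label{t-ldp}
Let $a\in\R$ and $0<j_1<j_2<\infty$. For any initial conditions in $\HN$,
\[
\lim_{N\to\infty}\ \lim_{t\to\infty}\ \frac1{N^2t}\log\P\Big(j_1<\frac{\cN_t}{Nt}<j_2\Big)=-\min_{[j_1,j_2]}I ,
\]
where the inner limit may be read either as $\liminf$ or as $\limsup$. The function $I$ is analytic and strictly convex on $(0,\infty)$, with $I'=\theta$. If $a<a^*$, then $J(j_a)=J_a$, $I(j_a)=0$ and $I''(j_a)=1/\sigma_a^2$.
\end{theorem}

The proof is given in Section \ref{proof-ldp}. It shows that $I(j)$ is the cost of holding the gas in the time-independent profile $\rho=\rho_{J(j)}$ while it flows at rate $j$:
\begin{equation}\label{cost}
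I(j)=\frac12\int_\R\Big(\frac j{\rho(x)}+a-x^2+\frac\beta2\,\pv\int\frac{\rho(y)\,dy}{x-y}\Big)^2\rho(x)\,dx .
\end{equation}
The additivity principle of Bodineau and Derrida \cite{bd} thus holds for this long-range gas. The action behind \eqref{cost} is that of Matytsin \cite{matytsin} and of Guionnet and Zeitouni \cite{gz}. It was applied in \cite{dkm}, non-rigorously, to the current of the free Dyson gas on the line.

\section{Conclusion and opening}\label{s-conclusion}

We have treated only the three matrix values of $\beta$. The formulas of Sections \ref{s-top} and \ref{s-flux} make sense for all $\beta>0$, and we expect them to hold for the corresponding particle system.

We have not determined the crossover of the top eigenvalues at $a=a^*$, which is also asked for in \cite{ad}. Since $Nj_a$ is of order one when $a^*-a$ is of order $N^{-2/3}$, we expect this crossover to occur in that window, which is wider than the window $N^{-4/5}$ found in \cite{fld} for the mean flux. To reach it, our method would need control of the gas \eqref{gas} at mesoscopic distances from the origin.

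\section{Proof of Theorem \ref{t-top}}\label{proof-top}

The extreme eigenvalues are produced by the smallest $y_i$. Lemma \ref{l-equilibrium} in the appendix describes the limiting quantile function $\bar y$ of the gas for both potentials of Proposition \ref{p-law}. In each case $\bar y(s)\sim\alpha s^3$ as $s\to0$, and \emph{the two constants $\alpha$ agree exactly when $\ell=\pi j_a$}.

\subsection{Comparison of two gases}
We condition on the outer particles, as in \cite{bey}. Monotonicity then makes macroscopic information on these particles sufficient.

\begin{lemma}\label{l-compare}
Let $v,\tilde v$ be two potentials as in Lemma \ref{l-equilibrium}, with constants $\alpha<\tilde\alpha$. For every small enough $\delta>0$, one can couple $y\sim\Q_v$ and $\tilde y\sim\Q_{\tilde v}$ so that
\[
\P(y_i\le\tilde y_i\text{ for all }i\le\delta N)\to1 .
\]
\end{lemma}

\begin{proof}
Choose $\eta,\delta_1>0$ such that the ratio of the two quantile functions is at least $1+2\eta$ on $(0,\delta_1]$. Let $\delta<\delta_1/2$ and $K=\lfloor\delta N\rfloor$. By Lemma \ref{l-equilibrium}, there are events $E$ and $\tilde E$ of probability tending to one, depending only on the particles of index larger than $K$, such that on $E\times\tilde E$
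\[
\tilde y_k\ge(1+\eta)y_k\quad(K<k\le\delta_1N),\qquad y_{2K}\le C\delta^3,\qquad \tilde y_k\ge c\quad(k>\delta_1N).
\]
The constants $c,C$ do not depend on $\delta$.

Given $(y_k)_{k>K}$, the first $K$ particles have the pair interaction of \eqref{gas} and the one-body weight $x^{-1/2}e^{-U(x)}\mathbf 1_{x<y_{K+1}}$, where
\[
U'(x)=2Nv'(x)+\sum_{k>K}\Big(\frac\beta{y_k-x}+\frac{\beta/2}{y_k+x}\Big).
\]
Define $\tilde U$ in the same way, and let $x<y_{K+1}$. The summand is positive and decreasing in $y_k$. Each index $K<k\le\delta_1N$ contributes at least
\[
\beta\Big(\frac1{y_k}-\frac1{\tilde y_k}\Big)\ge\frac{\beta\eta}{(1+\eta)y_k}
\]
to $U'-\tilde U'$. If $C\delta^3<c/2$, the other indices and the potentials contribute at least $-C'N$, with $C'$ independent of $\delta$. Hence
\[
U'(x)-\tilde U'(x)\ge\frac{\beta\eta K}{(1+\eta)C\delta^3}-C'N>0
\]
when $\delta$ is small and $N$ is large. So the ratio of the second one-body weight to the first is nondecreasing.

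The ordered configurations form a lattice. On it, the logarithm of the pair interaction has a positive mixed derivative, equal to $\beta(x-x')^{-2}+\frac\beta2(x+x')^{-2}$. The two conditional densities therefore satisfy
\[
p(x\wedge\tilde x)\,\tilde p(x\vee\tilde x)\ge p(x)\,\tilde p(\tilde x).
\]
By the Holley--Preston inequality \cite{preston}, $p$ is stochastically dominated by $\tilde p$. Averaging over $E\times\tilde E$ and applying Strassen's theorem gives the coupling.
\end{proof}

\subsection{Comparison of the matrices}
Put $\ell=\pi j_a$. Let $y$ be the gas of Proposition \ref{p-law}(i), and $\hat y$ the gas of Proposition \ref{p-law}(ii).

The eigenvalues of $W(\hat y)$ have intensity $N\ell/(\pi(x^2+\ell^2))$. So all of them are below $MN$ in modulus with probability at least $1-C/M$. The sum of the squares of those below $MN$ has mean at most $CMN^2$. Hence $\|W(\hat y)\|/N$ is tight.

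Given $\hat y$, the variable $\|W(\hat y)\|^2$ is a positive combination of independent squared Gaussians. By the Paley--Zygmund inequality, it exceeds half its conditional mean with probability at least $1/12$. It follows that
\begin{equation}\label{tight}
N^{-3}\sum_{i,k\le N}(\hat y_i+\hat y_k)^{-1}\quad\text{is tight.}
\end{equation}

Fix $0<\eps<1/2$. The gases $(1\pm\eps)\hat y$ have linear potentials and constants $(1\pm\eps)\alpha$. Apply Lemma \ref{l-compare} twice and glue the two couplings. We obtain $\delta>0$ and copies $y^\pm$ of $(1\pm\eps)\hat y$ such that, with probability tending to one,
\[
y_i^-\le y_i\le y_i^+\qquad\text{for all }i\le K=\lfloor\delta N\rfloor .
\]
Let $\Sigma^\pm=N^{-3}\sum_{i,k\le K}(y_i^\pm+y_k^\pm)^{-1}$, and use the same $\Gamma$ for all the matrices. Since $(\sqrt w-\sqrt{w'})^2\le|w-w'|$, on this event we have
\begin{equation}\label{hs}
N^{-2}\,\E_\Gamma\|W(y)-W(y^+)\|^2\le C(\Sigma^--\Sigma^+)+\frac CN\Big(\frac1{y_{K+1}}+\frac1{y^+_{K+1}}\Big).
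\end{equation}
The last term tends to zero in probability.

The variable $\Sigma^-$ has the law of $\frac{1+\eps}{1-\eps}\Sigma^+$, so that $\E[\arctan\Sigma^--\arctan\Sigma^+]\le2\eps$. Also $\Sigma^-\ge\Sigma^+$ with probability tending to one. By \eqref{tight}, both variables are tight uniformly in $\eps$. Thus the right side of \eqref{hs} tends to zero in probability when $N\to\infty$ and then $\eps\to0$.

Dilating the variables in \eqref{gas} gives $2N\,\E\sum_iy_iv'(y_i)=N/2+\beta N(N-1)/4$. Hence $\E\sum y_i^3=O(N)$, and $\|\diag(y)\|/N\to0$ in probability. Finally, $(1+\eps)^{1/2}W(y^+)$ has the law of $W(\hat y)$. Part (i) now follows from Proposition \ref{p-law} and the Hoffman--Wielandt inequality, by letting $\eps$ tend to zero slowly with $N$.

\subsection{The point processes}
By rotation invariance of the circular ensemble, the points $N/(\pi\tan(\omega_i/2))$ converge to $\mathrm{Sine}_\beta$. For $\phi\in C_c(\R)$, the function $x\mapsto\phi(j_a/x)$ is uniformly continuous and vanishes near $0$. So (i) implies (ii).

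For (iii), note that $\|\xi\|_2\le t\|\xi'\|_2$ when $\xi(t)=0$. The last two terms of \eqref{form} are therefore bounded by $\eps_t\|\xi'\|_2^2$, where
\[
\eps_t=|a|t^2+2tN^{-1/2}\sup_{s\le t}\|B_s\| .
\]
For $c>0$, the form $\xi(0)^*H_0\xi(0)+c\|\xi'\|_2^2$ has negative index $\#\{\lambda_i<-c/t\}$. Hence, when $\eps_t<1$,
\[
\#\{\lambda_i<-(1+\eps_t)/t\}\le\cN_t\le\#\{\lambda_i<-(1-\eps_t)/t\}.
\]
For $t=s/(Nj_a)$ with $s$ fixed, $\eps_t\to0$ in probability. Part (iii) follows from (ii) and the reflection symmetry of $\mathrm{Sine}_\beta$. \qed

\section{Proof of Theorem \ref{t-clt}}\label{proof-clt}

Throughout this section $a<a^*$, the process is stationary, and $\zeta=\zeta_a$. Set
\[
\mathcal J_N(z)=\frac\beta4G_N^2+(z^2-a)G_N+z+\frac{2-\beta}{4N}G_N' .
\]
By \eqref{div}, we have $L\Tr\log(H-z)=-N\mathcal J_N(z)-\Tr H$. Differentiating in $z$ gives the equation of \cite{ad},
\begin{equation}\label{burgers}
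dG_N=\partial_z\mathcal J_N\,dt-N^{-3/2}\Tr\big[(H-z)^{-2}dB\big].
\end{equation}
Taking imaginary parts instead, and using \eqref{lift} with $\Theta(H)=-\frac1\pi\sum_i\arg(\lambda_i-\zeta)$, we get
\begin{equation}\label{phase}
\cN_t+\Theta(H_t)-\Theta(H_0)=M_t+\int_0^t\Xi(H_s)\,ds,\qquad \Xi=\frac N\pi\Im\mathcal J_N(\zeta).
\end{equation}
Here $M$ is a martingale with
\begin{equation}\label{bracket}
d\langle M\rangle_t=\frac1{\pi^2}\int\Big(\Im\frac1{x-\zeta}\Big)^2\mu_{H_t}(dx)\,dt .
\end{equation}
The point $\zeta$ is chosen because the term of $\mathcal J_N(\zeta)$ that is linear in the fluctuations vanishes at leading order. We shall deduce that $M$ carries the whole limiting variance.

\subsection{Concentration of the Stieltjes transform}

\begin{lemma}\label{l-global}
There is a probability measure $\mu_a$ without atoms, with Stieltjes transform $G_a$, such that $b(z)=\frac\beta2G_a(z)+z^2-a$ satisfies $b^2=P_{J_a}$. For every compact $\mathcal K\subset\C_+$ and $\eps>0$, there is $c>0$ such that, for large $N$,
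\[
\P\Big(\sup_{\mathcal K}|G_N-G_a|>\eps\Big)\le e^{-cN^2}.
\]
\end{lemma}

\begin{proof}
Use Proposition \ref{p-law}(i). Setting to zero the rows and columns with index outside $[\delta N,(1-\delta)N]$ changes $G_N(z)$ by $O(\delta)$, by the rank inequality. In the remaining block, replace $y_i$ by $\bar y(i/N)$. By Lemma \ref{l-equilibrium} and the Gaussian tail of $\|\Gamma\|$, this changes the matrix by at most $\eps\sqrt N$ in norm, outside an event of probability $e^{-cN^2}$. The new Stieltjes transform is a $(C_\delta/N)$-Lipschitz function of $\Gamma$. Gaussian concentration now shows that $G_N(z)$ is within any given distance of its mean with probability $1-e^{-cN^2}$. By equicontinuity, this is uniform on $\mathcal K$.

By \eqref{burgers}, $\E\,\partial_z\mathcal J_N=0$. So any limit point $G$ of $\E G_N$ satisfies $\frac\beta4G^2+(z^2-a)G+z=J$ for some constant $J$. Along the imaginary axis this forces $zG\to-1$, so $G$ comes from a probability measure.

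We identify $J$ as in \cite{ad}. The function $b=\frac\beta2G+z^2-a$ is a holomorphic square root of $P_J$ on $\C_+$. Since $P_J'(\zeta)=0$, the Gauss--Lucas theorem provides a root of $P_J$ in $\C_+$. This root is multiple, so it equals $\zeta$, and $J=J_a$. The sign of $b$ is fixed by $b\sim z^2$, so the limit point is unique. It is locally bounded up to $\R$, which excludes atoms.
\end{proof}

We have $b(\zeta)=0$ and $b'(\zeta)^2=6\zeta^2-2a$. Also $\Im G_a(\zeta)=2\kappa\nu/\beta$ and $G_a'(\zeta)=\frac2\beta(b'(\zeta)-2\zeta)$. Therefore
\begin{equation}\label{sign}
0<\int\Big(\Im\frac1{x-\zeta}\Big)^2\mu_a(dx)=\frac12\Big(\frac{\Im G_a(\zeta)}\nu-\Re G_a'(\zeta)\Big)=-\frac{\Re b'(\zeta)}\beta .
\end{equation}
In particular $b'(\zeta)=-\gamma_a$.

\begin{lemma}\label{l-moment}
The function $g=G_N-G_a$ satisfies $\E\big[|g(\zeta)|^4+|g'(\zeta)|^4\big]\le CN^{-4}$.
\end{lemma}

\begin{proof}
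Let $D$ be a small disc centered at $\zeta$, with outer normal $n$. Since $\Re b'(\zeta)<0$, we have $\Re(b\bar n)\le-2c_1<0$ on $\partial D$. Put $X=\int_D|g|^2$ and $\tilde b=b+\frac\beta4g$. The drift of $g$ in \eqref{burgers} equals $\partial_z(\tilde bg)+O(1/N)$ on $D$, and its bracket grows at rate $O(N^{-2})$. As $\bar g$ is antiholomorphic,
\[
2\Re\int_D\bar g\,\partial_z(\tilde bg)=2\Re\int_D\partial_z\big(\tilde b|g|^2\big)=\oint_{\partial D}|g|^2\,\Re(\tilde b\bar n)\,|dz| .
\]
On the event $\sup_{\partial D}|g|\le4c_1/\beta$, this is at most $-c_1\oint|g|^2\le-c_2X$, by subharmonicity of $|g|^2$. Off this event it is bounded by a constant.

The drift of $X^2$ has mean zero by stationarity. It\^o's formula and Lemma \ref{l-global} thus give
\[
c_2\,\E X^2\le C\big(N^{-1}\E X^{3/2}+N^{-2}\E X+e^{-cN^2}\big).
\]
Hence $\E X^2\le CN^{-4}$. To conclude, note that $|g(\zeta)|^2+|g'(\zeta)|^2\le CX$.
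\end{proof}

\subsection{Mean and variance of the flux}
Since $b(\zeta)=0$,
\[
\mathcal J_N(\zeta)=J_a+\frac\beta4g(\zeta)^2+\frac{2-\beta}{4N}\big(G_a'(\zeta)+g'(\zeta)\big).
\]
By \eqref{phase}, $j_N=\E\,\Xi$. Lemma \ref{l-moment} therefore yields \eqref{mean}, together with
\begin{equation}\label{small}
\|\Xi-j_N\|_{L^2}\le C/N .
\end{equation}

By Lemma \ref{l-basic}(i), the function $\chi(H)=\int_0^\infty\E_H[\Xi(H_s)-j_N]\,ds$ is bounded and centered. The process $A_t=\int_0^t(\Xi(H_s)-j_N)\,ds$ is the sum of $\chi(H_0)-\chi(H_t)$ and a martingale, and
\[
t^{-1}\E A_t^2\longrightarrow2\,\E[(\Xi-j_N)\chi].
\]
So, up to a bounded term, $\cN_t-j_Nt$ is a square integrable martingale with stationary ergodic increments. This gives the existence of $\sigma_N^2$ and the central limit theorem. The triangle inequality in \eqref{phase} gives
\begin{equation}\label{triangle}
\big|\sigma_N-(\E\langle M\rangle_1)^{1/2}\big|^2\le2\,\|\Xi-j_N\|_{L^2}\,\|\chi\|_{L^2}.
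\end{equation}

It remains to show that $\|\chi\|_{L^2}=o(N)$. By \eqref{phase} and Lemma \ref{l-basic}(i),
\[
\chi(H)-\chi(H')=\lim_{t\to\infty}\big(\E_H\cN_t-\E_{H'}\cN_t\big)-\Theta(H)+\Theta(H').
\]
The function $\frac1\pi\arg(x-\zeta)$ has total variation one. With Lemma \ref{l-basic}(ii), this gives
\[
|\chi(H)-\chi(H')|\le2N\,d_K(\mu_H,\mu_{H'}).
\]
Take $H$ and $H'$ independent and stationary. Both empirical measures converge in probability to $\mu_a$, which has no atoms. Their Kolmogorov distance thus tends to zero in $L^2$, and $\|\chi\|_{L^2}=o(N)$.

By \eqref{small}, the right side of \eqref{triangle} tends to zero. By \eqref{bracket} and \eqref{sign}, $\E\langle M\rangle_1\to\Re\gamma_a/(\beta\pi^2)$. This proves \eqref{variance}. \qed

\section{Proof of Theorem \ref{t-ldp}}\label{proof-ldp}

Fix $j>0$, and write $J=J(j)$, $\theta=\theta(j)$, $\rho=\rho_J$ and $\sqrt{P_J}=p+iu$. Put $e=p-x^2+a$. Then
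\begin{equation}\label{pu}
u=\frac{\beta\pi}2\rho,\qquad p\rho=j,\qquad p^2-(x^2-a)^2=u^2-\beta x+\beta\Re J .
\end{equation}
By \eqref{expansion}, the functions $e$ and $(1+x^2)\rho$ are analytic on $\bar\R$, and the second is positive. Moreover $e=-\beta/(2x)+O(x^{-2})$ and $\pv\int e=\theta$. By Lemma \ref{l-basic}(ii), we may choose the initial law freely in each of the bounds below.

\subsection{The two expressions of the rate}
Let $G$ be the Stieltjes transform of $\rho$, with boundary values $h+i\pi\rho$. It extends analytically across $\bar\R$, and $G=-1/z+O(z^{-2})$ at infinity. Closing the contours in $\C_+$ gives
\[
\int G^3=0,\qquad \pv\int G=i\pi,\qquad \int\Big(\tfrac12(x^2-a)G^2+xG+\tfrac12\Big)dx=0,
\]
the last integrand being $O(z^{-2})$. Since $e\rho=j-(x^2-a)\rho$, we deduce
\[
\int h^2\rho=\frac{\pi^2}3\int\rho^3,\qquad \int e\,h\,\rho=\pv\int x\rho .
\]
By \eqref{pu}, $e^2\rho=2je-(u^2-\beta x+\beta\Re J)\rho$. Expanding the square now gives
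\[
\frac12\int\Big(e-\frac\beta2h\Big)^2\rho=j\theta-\frac\beta2\Re J-\frac{\beta^2\pi^2}{12}\int\rho^3=I(j),
\]
which is \eqref{cost}.

\subsection{Upper bound}
We prove that, as $N\to\infty$,
\begin{equation}\label{upper}
\limsup_{t\to\infty}\frac1t\log\E\,e^{N\theta\cN_t}\le N^2\big(j\theta-I(j)+o(1)\big).
\end{equation}

\emph{An energy identity.} Let $\varphi'=-e-\frac\beta2\frac x{1+x^2}$. Then $(1+x^2)\varphi'$ is analytic on $\bar\R$, the function $\varphi$ is bounded, and $\varphi(-\infty)-\varphi(+\infty)=\theta$. By \eqref{lift} and the smoothness of the stochastic flow, the function
\[
g_t(H)=\E_H\exp\big(N[\theta\cN_t+\Tr\varphi(H_t)-\Tr\varphi(H)]\big)
\]
is smooth on $\Lambda$ and solves $\partial_tg=e^{-N\Tr\varphi}L(e^{N\Tr\varphi}g)$. Set
\[
\psi=g_t\det(1+H^2)^{-d/2},\qquad f=\varphi+\frac d{2N}\log(1+x^2).
\]
Then $\psi$ and $\nabla\psi$ belong to $L^2(dH)$, and $\partial_t\psi=e^{-N\Tr f}L(e^{N\Tr f}\psi)$.

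Write $Z=a-H^2+f'(H)$. By \eqref{div}, $\dv(a-H^2)=-2d\Tr H$, and a direct computation gives
\[
\psi\,\partial_t\psi=\dv\Big(\frac{\psi\nabla\psi}{2N}+\frac{Z\psi^2}2\Big)-\frac{|\nabla\psi|^2}{2N}+\mathcal W\psi^2,
\]
where $\mathcal W=d\Tr H+\frac N2\Tr[Z^2-(a-H^2)^2]$. The first term is a sum of divergences of smooth vector fields times smooth densities on the compact manifold $\Lambda$. Its integral therefore vanishes.

We have $Z=-p(H)+\frac{2-\beta}{2N}\frac H{1+H^2}$ and $d=\frac{\beta N}2+\frac{2-\beta}2$. Use \eqref{pu} and the boundedness of $x-xp(x)/(1+x^2)$. The unbounded terms of $\mathcal W$ cancel, and uniformly in $H$,
\begin{equation}\label{potential}
\mathcal W=\frac{N^2}2\Big(\int u^2d\mu_H+\beta\Re J\Big)+O(N).
\end{equation}

\emph{A lower bound for the Dirichlet form.} For a smooth vector field $X$ that is bounded and has bounded divergence, expanding $\int|\nabla\psi+X\psi|^2\ge0$ gives
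\begin{equation}\label{fisher}
\int|\nabla\psi|^2dH\ge\int\big(\dv X-|X|^2\big)\psi^2dH .
\end{equation}
We choose $X$ by Cauchy smoothing, a device used in \cite{gz}. Let $p_\eps$ be the Cauchy density of scale $\eps$, and put
\[
r=\mu_H*p_\eps,\qquad \phi_0(x)=-2\Re G_N(x+i\eps),\qquad \phi=\phi_0*p_\eps .
\]
Take $X=\frac{\beta N}4\phi(H)$. Writing $D\phi(x,x')=(\phi(x)-\phi(x'))/(x-x')$, formula \eqref{div} gives
\[
\dv X-|X|^2=\frac{\beta^2N^3}{16}\Big(2\iint D\phi\,d\mu_Hd\mu_H-\int\phi^2d\mu_H\Big)+O_\eps(N^2).
\]
The dependence of $\phi$ on $H$ affects only the error term. We now use three facts.
\begin{itemize}
\item $\iint D\phi\,d\mu_Hd\mu_H=\iint D\phi_0\,r\,r$. This holds when $\phi_0$ is replaced by $(x-z)^{-1}$ with $z\notin\R$, and $\phi_0$ is a finite combination of such functions.
\item $\int\phi^2d\mu_H\le\int\phi_0^2\,r$, by Jensen's inequality.
\item $\iint D\phi_0\,r\,r=\int\phi_0^2\,r=\frac{4\pi^2}3\int r^3$. Indeed $\phi_0(x)=2\,\pv\int r(x')(x-x')^{-1}dx'$, and $\int G_N(x+i\eps)^3dx=0$.
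\end{itemize}
Together they give
\begin{equation}\label{cubic}
\frac1{2N}\big(\dv X-|X|^2\big)\ge N^2\,\frac{\beta^2\pi^2}{24}\int r^3-O_\eps(N).
\end{equation}

\emph{Conclusion.} We have $\int u^2d\mu_H\le\int u^2r+\eta_\eps$, where $\eta_\eps=\|u^2-u^2*p_\eps\|_\infty$ tends to zero with $\eps$. Moreover, pointwise,
\[
\frac12u^2r-\frac{\beta^2\pi^2}{24}r^3=\frac{\beta^2\pi^2}{24}(3\rho^2r-r^3)\le\frac{\beta^2\pi^2}{12}\rho^3 .
\]
Combining this with \eqref{potential}, \eqref{fisher}, \eqref{cubic} and \eqref{rate}, we obtain
\[
\frac d{dt}\log\|\psi\|_{L^2}\le N^2\big(j\theta-I(j)+\eta_\eps\big)+O_\eps(N).
\]
If the initial law is the normalized measure \eqref{haar}, then $\E e^{N\theta\cN_t}\le C_N\|\psi\|_{L^2}$ by the Cauchy--Schwarz inequality. This proves \eqref{upper}.

\subsection{Lower bound}
We prove that, for every $\delta>0$,
\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac1t\log\P\Big(\Big|\frac{\cN_t}{Nt}-j\Big|<\delta\Big)\ge-N^2\big(I(j)+o(1)\big).
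\end{equation}

The distribution function $F$ of $\rho$ is an analytic diffeomorphism from $\bar\R$ to $\R/\mathbb Z$. Consider the invariant ensemble in which the angles $2\pi F(\lambda_i)$ form a circular ensemble. Its density on $\HN$ is
\[
\pi_N(H)\propto\prod_{i<k}\Big|\frac{\sin\pi(F(\lambda_i)-F(\lambda_k))}{\lambda_i-\lambda_k}\Big|^\beta\prod_i\rho(\lambda_i),
\]
and it defines a smooth positive measure on $\Lambda$. Since $p\rho=j$, the vector field $-p(H)$ rotates all these angles at the same speed. It therefore preserves $\pi_N$. Hence $\pi_N$ is invariant for the diffusion on $\Lambda$ with generator
\[
\tilde L=\frac1{2N}\big(\Delta+\nabla\log\pi_N\cdot\nabla\big)-p(H)\cdot\nabla=L+U\cdot\nabla ,
\]
where $U=\frac1{2N}\nabla\log\pi_N-e(H)$ is a smooth function on $\Lambda$. Let $\tilde\P$ be the law of this diffusion started from $\pi_N$. It is ergodic, by the proof of Lemma \ref{l-basic}(i).

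Apply \eqref{lift} with $\varphi=-F$. The reversible part of $\tilde L$ contributes a divergence, of mean zero under $\pi_N$. The rotation contributes $\Tr[p(H)\rho(H)]=Nj$. So $\cN_t/t\to Nj$ almost surely under $\tilde\P$.

By Girsanov's theorem, the entropy of $\tilde\P$ relative to the original process started from $\pi_N$ is $\frac{Nt}2\tilde\E\|U\|^2$ on $[0,t]$. The eigenvalues of $U$ are
\[
U_i=\frac\beta2\int K(\lambda_i,x')\,\mu_H(dx')-e(\lambda_i)+O(1/N),
\]
where
\[
K(x,x')=\partial_x\log\Big|\frac{\sin\pi(F(x)-F(x'))}{x-x'}\Big| .
\]
The kernel $K$ is continuous on $\bar\R^2$. To see this, write $x=\tan(\omega/2)$ and $|x-x'|=|\sin\frac{\omega-\omega'}2|\sqrt{(1+x^2)(1+x'^2)}$. The principal value of the cotangent over a period is zero, so $\int K(x,x')\rho(x')\,dx'=h(x)$. Under $\pi_N$, the measure $\mu_H$ converges to $\rho$ in probability. Therefore
\[
\frac1{2N}\tilde\E\|U\|^2\longrightarrow\frac12\int\Big(e-\frac\beta2h\Big)^2\rho=I(j).
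\]
The entropy inequality $\log\P(E)\ge-(\mathrm{Ent}(\tilde\P|\P)+\log2)/\tilde\P(E)$ now gives \eqref{lower}.

\subsection{End of the proof}
The function $\Omega$ is holomorphic, and $\Omega'(J)=\frac\beta2\int dx/\sqrt{P_J}$ has negative imaginary part. By \eqref{period} and the implicit function theorem, $\theta$ is analytic, and
\begin{equation}\label{second}
\frac1{\theta'(j)}=\frac1\pi\Im\frac1{\Omega'(J(j))}>0 .
\end{equation}

Comparing \eqref{upper} at $j$ with \eqref{lower} at $j'$ gives $I(j')\ge I(j)+\theta(j)(j'-j)$ for all $j,j'>0$. Hence $I'=\theta$, and $I$ is analytic and strictly convex.

Let $j$ minimize $I$ on $[j_1,j_2]$. Then $\theta(j)(j'-j)\ge0$ for all $j'$ in this interval. Markov's inequality and \eqref{upper} thus give the upper bound of the theorem. The lower bound follows from \eqref{lower} and the continuity of $I$.

Finally, let $a<a^*$. On $\R$ we have $\sqrt{P_{J_a}}=b=\frac\beta2G_a+x^2-a$. So $\Omega(J_a)=i\beta\pi/2$, and $J(j_a)=J_a$. In this case $e=\frac\beta2h$, whence $I(j_a)=0$. The only zero of $b$ in $\C_+$ is $\zeta_a$, so the residue theorem gives $\Omega'(J_a)=-i\beta\pi/\gamma_a$. By \eqref{second}, $1/I''(j_a)=\sigma_a^2$. \qed

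\appendix
\section{Equilibrium measure of the auxiliary gas}

The interaction in \eqref{gas} is that of the $O(1)$ matrix model, whose equilibrium problem is known to reduce to a cubic equation; see \cite{bn} and the references there. We solve the two cases that we need.

Let $k>0$, $A\ge0$ and $A'>0$ satisfy $k(A+A')=\beta$, and let
\[
v'(y)=\tfrac14\big(Ay^2/k^2+A'-3A\big).
\]
By \eqref{constants}, for $a<a^*$ the potential $y^3/12-ay$ corresponds to $(k,A,A')=(\kappa,\kappa^2,4\nu^2)$. The potential $\ell^2y$ corresponds to $(k,A,A')=(\beta/4\ell^2,0,4\ell^2)$. Let $m$ be the measure on $[0,y^*]$, where $y^*=3\sqrt3k/2$, with density
\begin{equation}\label{density}
\frac{\sqrt{(1+r)(3-r)}}{2\pi\beta}\Big(Ar+\frac{A'}r\Big)\quad\text{at the point}\quad y=\frac{k\,r^{3/2}}{\sqrt{1+r}},\qquad0<r<3 .
\end{equation}

\begin{lemma}\label{l-equilibrium}
The measure $m$ is a probability measure. Its quantile function satisfies $\bar y(s)\sim\alpha s^3$ as $s\to0$, where $\alpha=(2\pi\beta/3\sqrt3)^3/(A'^3k^2)$. For all $\delta,\eps>0$ there is $c>0$ such that, for large $N$,
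\[
\Q_v\Big(\max_{\delta N\le i\le(1-\delta)N}|y_i-\bar y(i/N)|>\eps\Big)\le e^{-cN^2}.
\]
\end{lemma}

The quantity $A'^3k^2$ equals $64\kappa^2\nu^6$ for the cubic potential and $4\beta^2\ell^2$ for the linear one. By \eqref{constants}, these agree exactly when $\ell=\pi j_a$, as used in Section \ref{proof-top}.

\begin{proof}
Set
\[
z(t)=\frac{kt^3}{t^2-1},\qquad \mathsf w(t)=\frac1\beta(t^2-1)\Big(A+\frac{A'}{t^2}\Big),
\]
and let $\mathcal D=\{\sqrt r\,e^{i\vartheta}:|\vartheta|<\pi/3,\ 0<r<4\cos^2\vartheta-1\}$. On $\partial\mathcal D$ we have $z=kr^{3/2}/\sqrt{1+r}$. The only pole of $z$ in $\mathcal D$ is the simple pole $t=1$. By the argument principle, $z$ maps $\mathcal D$ conformally onto the complement of $[0,y^*]$ in the Riemann sphere.

The function $w=\mathsf w\circ z^{-1}$ is equivalent to $1/z$ at infinity and is $O(|z|^{-2/3})$ at zero. On the cut, $|\Im w|/\pi$ equals \eqref{density}. Hence $w(z)=\int m(dx)/(z-x)$, and $m$ has mass one. The asymptotics of $\bar y$ follow from $r\sim(y/k)^{2/3}$.

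For $y>0$, the three roots of $z(t)=y$ satisfy $\sum t_i^2=y^2/k^2$ and $\sum t_i^{-2}=2$. Therefore $\sum\mathsf w(t_i)=4v'(y)/\beta$. One root $t_3$ lies in $(-1,0)$, and $\mathsf w(t_3)=w(-y)$ by parity. The effective potential
\[
\mathcal U(y)=2v(y)-\beta\int\Big(\log|y-x|-\tfrac12\log(x+y)\Big)m(dx)
\]
has derivative $2v'(y)-\beta\Re w(y)-\frac\beta2w(-y)$. For $y<y^*$, the roots $t_1,t_2$ are conjugate points of $\partial\mathcal D$, so $\mathcal U'=0$. For $y>y^*$ they satisfy $1<t_1<\sqrt3<t_2$, and $\mathcal U'=\frac\beta2(\mathsf w(t_2)-\mathsf w(t_1))>0$.

Thus $m$ satisfies the Euler--Lagrange conditions for the energy with kernel
\[
\mathsf K(x,y)=\frac\beta4\log\frac1{|x-y|}+\frac\beta4\log\frac{x+y}{|x-y|}+v(x)+v(y).
\]
This kernel is lower semicontinuous on $[0,\infty)^2$, bounded below, and tends to infinity at infinity. Its second term is a multiple of the Green function of a half plane, hence positive definite. So the energy is strictly convex, has compact level sets, and has $m$ as its unique minimizer.

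The density \eqref{gas} equals $\exp(-\sum_{i\ne l}\mathsf K(y_i,y_l))$ times the integrable weight $\prod_iy_i^{-1/2}e^{-2v(y_i)}$. We conclude as in the proof of \cite[Theorem 2.6.1]{agz}: bound the partition function from below by Jensen's inequality with respect to $m^{\otimes N}$, and bound the numerator from above by truncating $\mathsf K$. The empirical measure then lies outside any given weak neighbourhood of $m$ with probability at most $e^{-cN^2}$. As $\bar y$ is continuous, the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ad} R. Allez and L. Dumaz, \emph{Random matrices in non-confining potentials}, J. Stat. Phys. 160 (2015), 681--714.
\bibitem{agz} G. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{abp} A. Auffinger, G. Ben Arous and S. P\'ech\'e, \emph{Poisson convergence for the largest eigenvalues of heavy tailed random matrices}, Ann. Inst. H. Poincar\'e Probab. Stat. 45 (2009).
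\bibitem{bv} A. Bloemendal and B. Vir\'ag, \emph{Limits of spiked random matrices II}, Ann. Probab. 44 (2016).
\bibitem{bd} T. Bodineau and B. Derrida, \emph{Current fluctuations in nonequilibrium diffusive systems: an additivity principle}, Phys. Rev. Lett. 92 (2004), 180601.
\bibitem{bn} G. Borot and C. Nadal, \emph{Purity distribution for generalized random Bures mixed states}, arXiv:1110.3838.
\bibitem{bey} P. Bourgade, L. Erd\H os and H.-T. Yau, \emph{Universality of general $\beta$-ensembles}, Duke Math. J. 163 (2014).
\bibitem{dkm} R. Dandekar, P. L. Krapivsky and K. Mallick, \emph{Current fluctuations in the Dyson gas}, Phys. Rev. E 110 (2024), 064153.
\bibitem{ek} S. Ethier and T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{forrester} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.
\bibitem{fyodorov} Y. V. Fyodorov, \emph{The $N$-channel white-noise Schr\"odinger operator in all three Dyson classes. I}, arXiv:2611.21067.
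\bibitem{fld} Y. V. Fyodorov and P. Le Doussal, \emph{Exact spectral integrability of a finite-channel random Schr\"odinger operator: from fermionization of the Dyson--Riccati gas to Kontsevich integral}, arXiv:2610.27154.
\bibitem{fldo} Y. V. Fyodorov, P. Le Doussal and A. Ossipov, \emph{Large deviations of spectral determinants of matrix-valued random Schr\"odinger operators and Dyson Brownian motion in cubic potentials}, arXiv:2511.00954.
\bibitem{grabsch} A. Grabsch, \emph{Exact Lyapunov spectrum and localization length of the multichannel disordered Schr\"odinger equation}, arXiv:2611.34455.
\bibitem{gz} A. Guionnet and O. Zeitouni, \emph{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. 188 (2002).
\bibitem{halperin} B. I. Halperin, \emph{Green's functions for a particle in a one-dimensional random potential}, Phys. Rev. 139 (1965), A104.
\bibitem{kumar} S. Kumar, \emph{Gap probabilities and densities of extreme eigenvalues of random matrices: exact results}, arXiv:1507.08830.
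\bibitem{matytsin} A. Matytsin, \emph{On the large-$N$ limit of the Itzykson--Zuber integral}, Nucl. Phys. B 411 (1994).
\bibitem{preston} C. J. Preston, \emph{A generalization of the FKG inequalities}, Comm. Math. Phys. 36 (1974).
\bibitem{reid} W. T. Reid, \emph{Sturmian Theory for Ordinary Differential Equations}, Springer, 1980.
\bibitem{soshnikov} A. Soshnikov, \emph{Poisson statistics for the largest eigenvalues of Wigner random matrices with heavy tails}, Electron. Commun. Probab. 9 (2004).
\bibitem{voiculescu} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, I}, Comm. Math. Phys. 155 (1993).
\end{thebibliography}
\end{document}
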